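\documentclass[reprint,amsmath,amssymb,aps,nofootinbib]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\bu}{\mathbf u}
\newcommand{\be}{\mathbf e}
\newcommand{\bI}{\mathbf I}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{Complete rotating-frame solid echo and the precision limit\\ of time reversal in dipolar spin networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A solid echo was recently observed in a Floquet-driven network of $^{13}$C spins. The revival was partial, and its mechanism was derived for isolated pairs. We show theoretically that the echo can be made complete in an arbitrary many-body network, and we determine how accurate it can be. When the drive consists of $\pi$ pulses at duty cycle $2/3$, one $(\pi/2)_y$ pulse inverts the entire average Hamiltonian. Sparse corrections to this drive, with a composite echo pulse, extend the inversion to any Magnus order $n$. They take $2^{O(n)}$ global, finite-width pulses, independently of the number of spins, and slow the dynamics by an arbitrarily small fraction. We also prove that every global pulse sequence that refocuses dipolar couplings to order $n$ needs $2^{\Omega(n)}$ pulses. For local coupling strength $J$ and shortest control time $t_0$, the smallest worst-case reversal error on the time scale $1/J$ is $\exp[-\Theta(\ln^2 Jt_0)]$, and the single-pulse echo attains this scaling. Dipolar time reversal can thus beat every power law in the drive frequency, but it cannot reach the exponential accuracy of prethermal conservation laws.
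\end{abstract}

\maketitle

\emph{Introduction---}A fast periodic drive replaces the native interactions of a spin system by an effective Hamiltonian, whose conservation laws can survive for times exponentially long in the drive frequency~\cite{abanin,mori}. In diamond, pulsed spin-locking preserves $^{13}$C magnetization in this way for about 90\,s, and the signal can be read between pulses~\cite{beatrez}. Reynard-Feytis \emph{et al.}~\cite{source} recently found that one pulse applied during such a drive revives a dephased signal, as in the classic solid echo~\cite{powles}. Their revival is partial and decays in about 13\,ms. They explain it with a two-spin model in which only one operator subspace refocuses. This raises two questions. Can a single pulse refocus the whole network? If so, can the echo be as accurate as the prethermal plateau?

Low-order reversal of dipolar dynamics is well established. Examples are the magic echo~\cite{rhim}, double-quantum cycles~\cite{baum}, scaled dipolar sequences~\cite{sanchez}, and echoes that exploit the width of $\pi$ pulses~\cite{li,dong}. Current experiments also remove the next Magnus term by symmetrization~\cite{li26}, and further terms can be targeted by design rules or numerical search~\cite{tyler,chen}. Concatenation gives gates of arbitrary order when the controls can average the error away~\cite{klv}. Kim and Marvian~\cite{kim} use it to reach arbitrary order in Hamiltonian simulation, but their negative-time steps cost a number of pulses exponential in the number of spins. Global pulses face an additional obstacle, since they cannot average away rotationally invariant error terms.

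The necessary cost of high order has also been unclear. For a qubit in a bath, Uhrig's sequence and its extensions reach order $n$ with polynomially many pulses~\cite{uhrig,west}, and the limits set by a minimum switching time are known for dephasing~\cite{kev}. Product formulas of polynomial length were found very recently, assuming that negative times are available~\cite{murota}. For global control of dipolar spins, the length constraints we know of concern the lowest orders~\cite{peng}.

Here we answer both questions. We construct a single-pulse echo that reverses any dipolar network to any order, and we prove a matching limit for all piecewise-constant global control. We first define the model and state the results, then derive the refocusing mechanism, and finally prove the limit. The work is analytical throughout.

\emph{Spin network and rotating-frame control---}Consider $N$ spins $\bI_i=\boldsymbol\sigma_i/2$ with
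\begin{equation}
\mathcal H=\sum_{i<j}d_{ij}(3I_{iz}I_{jz}-\bI_i\!\cdot\!\bI_j)+\sum_i h_iI_{iz}.
\end{equation}
The couplings and static offsets are unknown, and obey $|h_i|+\sum_j|d_{ij}|\le J$ for every $i$. The control is a global transverse field $\boldsymbol\omega(t)\cdot\sum_i\bI_i$. We call a sequence \emph{admissible} if $\boldsymbol\omega$ is constant on segments of duration at least $t_0$ and $|\boldsymbol\omega|\le\pi/t_0$. Segments with $\boldsymbol\omega=0$ are windows. The interactions stay on during the pulses.

Write the propagator as $R(t)W(t)$, where $R$ is the rotation produced by the control alone. A sequence is \emph{cyclic} if its net rotation is trivial. The toggling-frame propagator $W$ is generated by
\begin{equation}
\sum_{i<j}d_{ij}\,\bI_i\!\cdot v\,\bI_j+\sum_ih_i\,\bu\!\cdot\!\bI_i,\qquad v=3\bu\bu^{T}-1,
\label{toggling}
\end{equation}
where the unit vector $\bu(t)$ is defined by $R^\dagger I_{iz}R=\bu\cdot\bI_i$.

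We measure the reversal error of a whole experiment by
\begin{equation}
\varepsilon=\max_{i,\,|\be|=1}\big\|W^\dagger\sigma_i^{\be}W-\sigma_i^{\be}\big\|,
\end{equation}
with $\sigma_i^{\be}=\be\cdot\boldsymbol\sigma_i$. For any initial state, every Bloch vector then returns to within $\varepsilon$ of its starting value, up to the known rotation $R$. A sample with polarization $p$ has normalized echo amplitude at least $1-\varepsilon/p$. A sequence \emph{refocuses to order $n$} if $W=1+O(\lambda^{n+1})$ for every network when all $d_{ij}$ and $h_i$ are multiplied by $\lambda$. Order one refers to the average Hamiltonian.

\emph{Complete rotating-frame solid echo---}Take the drive of Ref.~\cite{source}, a train of $(\theta)_x$ pulses, and let $F$ be its duty cycle. Then $\bu=(0,\sin\varphi,\cos\varphi)$, with $\varphi$ the accumulated flip angle. The time average of $v$ is
\begin{equation}
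\bar v=\begin{cases}\mathrm{diag}(-1,\tfrac12,\tfrac12),&\theta\notin\pi\mathbb Z,\\[2pt]
\mathrm{diag}(-1,\tfrac32F-1,2-\tfrac32F),&\theta=\pi.\end{cases}
\end{equation}
A rotation can map the traceless tensor $\bar v$ to $-\bar v$ only if $\det\bar v=0$. In the first case, which is that of Ref.~\cite{source}, no echo pulse inverts the average Hamiltonian. In the second case the determinant vanishes at $F=2/3$. The offsets average to zero over two pulses, leaving
\begin{equation}
K=\sum_{i<j}d_{ij}(I_{iz}I_{jz}-I_{ix}I_{jx}).
\end{equation}
This is the double-quantum Hamiltonian about $y$, which is known to change sign under $R_y=(\pi/2)_y$~\cite{baum}. Hence
\begin{equation}
e^{-iK\tau}R_y\,e^{-iK\tau}=R_y
\label{ideal}
\end{equation}
for every network. The signal does dephase before the pulse. At high temperature, the decay of $\sum_iI_{iy}$ under $K$ has second moment $(2/N)\sum_{i<j}d_{ij}^2$, which is $16/9$ of its value in the first case.

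We call this drive, with pulses of length $2t_0$ and windows of length $t_0$, the \emph{base train}. Its period is $T_1=6t_0$. Our first result extends Eq.~\eqref{ideal} beyond the average Hamiltonian.

\begin{theorem}[Complete echo]\label{thm1}
Fix $0<\delta<1$. There are constants $B,C,c$, depending at most on $\delta$, such that for every $n=1,2,4,8,\dots$ the following exist, independently of the network.

(i) An admissible cyclic drive of period $T_n\le B^nt_0$ with propagator $\exp(-i\lambda\kappa T_nK)+O(\lambda^{n+1})$. Here $\kappa\ge e^{-\delta}$ is the fraction of the period occupied by the base train.

(ii) An admissible composite pulse of duration at most $B^nt_0$ with propagator $R_y+O(\lambda^{n+1})$.

Drive for a time $\tau=mT_n$, apply this pulse once, and continue the same drive for a time $\tau$. The experiment refocuses to order $n$. If $B^nJt_0\le1/2$, then
\begin{equation}
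\varepsilon\le C(1+J\tau)\min\{N,e^{cJ\tau}\}\,(B^nJt_0)^n.
\label{upper}
\end{equation}
\end{theorem}

Most of the readout windows therefore survive at every order. A plain rectangular echo pulse adds at most $CJt_0\min\{N,e^{cJ\tau}\}$ to Eq.~\eqref{upper}.

Our second result shows that the exponential length cannot be avoided. It does not assume periodicity or a single echo pulse, and it covers dipolar decoupling as well as echoes. It holds with $h_i=0$, and also if instantaneous global rotations are allowed between segments.

\begin{theorem}[Limit on refocusing]\label{thm2}
(a) A sequence of $L$ constant-field segments, with arbitrary positive durations and arbitrary amplitudes, can refocus to order $n$ only if
\begin{equation}
L\ge\frac{(4/3)^{n/4}}{3(n+5)^2}.
\end{equation}
(b) Consider an admissible sequence of duration $T\ge1/J$, with $T/t_0$ larger than an absolute constant. There is a chain of $O(\ln(T/t_0))$ spins, of local strength at most $J$, on which
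\begin{equation}
\varepsilon\ge\exp[-140\ln^2(T/t_0)].
\end{equation}
\end{theorem}

\begin{corollary}
Let $\varepsilon_*$ be the infimum, over admissible sequences with $1\le JT\le5$, of the worst-case error over all networks. Put $\ell=\ln(1/Jt_0)$. As $Jt_0\to0$,
\begin{equation}
\ln(1/\varepsilon_*)=\Theta(\ell^2),
\label{sharp}
\end{equation}
and the echo of Theorem~\ref{thm1} attains this scaling.
\end{corollary}

To see this, fix $\delta$ and take the largest power of two $n$ with $B^n\le e^{\ell/2}$. Then $n\ge\ell/(4\ln B)$, so the last factor in Eq.~\eqref{upper} is at most $e^{-b\ell^2}$ with $b=1/(8\ln B)$. Since $B^nt_0\le1/J$, we can choose $1\le J\tau\le2$. Theorem~\ref{thm2}(b) gives the opposite inequality.

The same choice of $n$ gives long echoes. In a finite cluster, $\varepsilon$ stays small for $J\tau\ll e^{b\ell^2}/N$, which exceeds every power of $1/Jt_0$. In an arbitrarily large network it stays small for $J\tau$ up to a constant times $\ell^2$. At fixed order, Eq.~\eqref{upper} would guarantee only $J\tau$ of order $\ell$.

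\emph{Mechanism---}The construction has three parts. We first synthesize any small correction, at a large cost in time. We then show that corrections are needed so rarely that this cost is negligible. Finally we convert order conditions into a bound that does not grow with $N$.

It is convenient to treat all networks at once. Let $V$ be the eight-dimensional space of pairs $X=(v,\mathbf a)$, with $v$ any traceless symmetric matrix and $\mathbf a$ any vector. Let $H_X$ be Eq.~\eqref{toggling} with $\bu$ replaced by $\mathbf a$ in the offset term, and put $x(\bu)=(3\bu\bu^T-1,\bu)$. We use noncommutative power series in a basis $X_1,\dots,X_8$ of $V$. The norm is the sum of the absolute values of the coefficients, and is submultiplicative. The basis is scaled so that $\|x(\bu)\|\le1$.

A sequence of duration $T$ defines a series $S$ through $\dot S=x(\bu(t))S$ and $S(0)=1$. Substituting $X\mapsto-i\lambda H_X$ gives the Dyson series of $W$. The degree-$k$ part obeys $\|S_k\|\le T^k/k!$, and $\log S$ is a Lie series~\cite{reutenauer}. The series of cyclic sequences multiply under concatenation. We write $\equiv_n$ for equality through degree $n$.

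The first lemma is a quantitative form of a standard local-controllability argument~\cite{sussmann}.

\begin{lemma}\label{synth}
There is an absolute constant $A\ge2$ with the following property. Let $\rho\ge A^nt_0$, let $R$ be a rotation, and let $Y=\sum_{k=1}^nY_k$ be a Lie polynomial with $\sum_k\rho^{-k}\|Y_k\|\le A^{-n}$. Then some admissible sequence of duration at most $A^n\rho$ has net rotation $R$ and $S\equiv_ne^Y$.
\end{lemma}

\begin{proof}
Choose time units with $\rho=1$ and discard all degrees above $n$. We first allow steps of either sign.

By the Dynkin--Specht--Wever formula~\cite{reutenauer}, a homogeneous Lie polynomial $\sum_wy_wX_{w_1}\cdots X_{w_k}$ equals $k^{-1}\sum_wy_w\ad_{X_{w_1}}\cdots\ad_{X_{w_{k-1}}}X_{w_k}$. Substitute $\ad_{X_i}=\log(1+\Delta_i)$, where $\Delta_iZ=e^{X_i}Ze^{-X_i}-Z$ raises the degree. Each nested commutator becomes at most $2^n$ monomials in the $\Delta_i$, of length below $n$ and with coefficients of modulus at most one. Each monomial expands into at most $2^n$ signed conjugations. Thus every Lie polynomial $y$ can be written as
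\begin{equation}
y=\sum_\mu\xi_\mu\,g_\mu X_{i_\mu}g_\mu^{-1},\qquad\sum_\mu|\xi_\mu|\le4^n\|y\|,
\end{equation}
with $\xi_\mu$ linear in $y$. Each $g_\mu$ is a product of fewer than $n$ factors $e^{X_i}$, and there are at most $9^n$ labels $\mu$.

Define $\Phi(y)=\prod_\mu g_\mu e^{\xi_\mu X_{i_\mu}}g_\mu^{-1}$ on the ball $\|y\|\le r_0=900^{-n}/20$. The terms of $y$ above have total norm at most $z=30^n\|y\|\le1/4$, because $4e^2<30$. Hence $\|\Phi-1-y\|\le z^2$ and $\|\Phi-1\|\le2z$, which give
\begin{equation}
\|\log\Phi(y)-y\|\le5z^2\le r_0/4.
\label{quad}
\end{equation}
The word $\Phi$ has at most $2n9^n$ letters $e^{\xi X_i}$, all with $|\xi|\le1$. Any contiguous subword consists of complete conjugates and at most two incomplete ones, so its norm is at most $e^{4n}$. Changing every letter by at most $\alpha$ therefore changes $\Phi$ by at most
\begin{equation}
e^{4n}\big[(1+e^{4n}\alpha)^{2n9^n}-1\big].
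\label{perturb}
\end{equation}

We now realize each letter with positive times. Let $\bu_\nu$ be the twelve vectors obtained by permuting the entries of $(\pm1,\pm1,0)/\sqrt2$. The $x(\bu_\nu)$ span $V$ and sum to zero. Write $X_i=\sum_\nu\beta_{i\nu}x(\bu_\nu)$ and set $\beta=1+\max|\beta_{i\nu}|$. For a large integer $M$, form a cyclic sequence that visits each $\bu_\nu$ for a window of length $(\beta+\xi\beta_{i\nu})/M$. Make each change of frame with three Euler pulses of length $M^{-2}$. This is admissible if $t_0\le M^{-2}$, and its series is $1+\xi X_i/M+O(M^{-2})$. Repeating it $M$ times gives $e^{\xi X_i}+O(1/M)$ in time $O(1)$, with absolute constants.

Realize every letter of $\Phi(y)$ in this way, and append three such pulses with net rotation $R$. The resulting series $S(y)$ is continuous in $y$. By Eqs.~\eqref{quad} and~\eqref{perturb}, some $M=2^{O(n)}$ makes $\|\log S(y)-y\|\le r_0/2$ on the whole ball. For $\|Y\|\le r_0/2$, the map $y\mapsto Y+y-\log S(y)$ then sends this ball of Lie polynomials into itself. Brouwer's theorem gives a fixed point, at which $\log S(y)=Y$. The duration, $M^2$ and $1/r_0$ are all $2^{O(n)}$, which fixes $A$.
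\end{proof}

\begin{lemma}\label{double}
Suppose an admissible cyclic sequence of duration $T$ has $S\equiv_je^{X}$ with $X\in V$. There is an integer $m\le B_0^{\,j}$, with $B_0$ depending only on $\delta$, for which the following holds. Inserting cyclic corrections of total duration at most $\delta2^{-j}mT$ among $m$ copies of the sequence gives $S'\equiv_{2j}e^{mX}$.
\end{lemma}

\begin{proof}
Discard degrees above $2j$. Put $g=e^X$ and $S=g(1+E)$. The error $E$ starts in degree $j+1$, so products of two errors vanish and $E=\log(g^{-1}S)$ is a Lie polynomial. Since $\|X\|\le T$, we have $\|E_k\|\le(2T)^k$. Moreover,
\begin{equation}
S^m=g^m\Big[1+\sum_{l=0}^{m-1}P(l)\Big],\qquad P(l)=g^{-l}Eg^{l}.
\end{equation}

The function $P(l)=e^{-l\ad_X}E$ is a polynomial in $l$ of degree below $j$. Take $m$ divisible by $j$, and interpolate $P$ at the nodes $l_i=im/j$, $0\le i<j$. On $[0,m]$ the $i$th Lagrange polynomial is bounded by $j!/[i!(j-1-i)!]\le4^j$. Hence
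\begin{equation}
\sum_{l=0}^{m-1}P(l)=\sum_{i=0}^{j-1}w_iP(l_i),\qquad|w_i|\le4^jm.
\end{equation}
Inserting $e^{-w_iE}=1-w_iE$ after the first $l_i$ copies adds $-w_iP(l_i)$ to the bracket. These $j$ insertions cancel the whole error.

Lemma~\ref{synth} at order $2j$ supplies them, with $\rho=4\cdot2^jA^{2j}\sqrt m\,T$. Indeed $\rho\ge A^{2j}t_0$, and
\begin{equation}
|w_i|\sum_{k>j}(2T/\rho)^k\le2\cdot4^jm\,(2T/\rho)^2\le A^{-2j}.
\end{equation}
Their total duration is at most $4j2^jA^{4j}\sqrt m\,T$, which grows only as $\sqrt m$. The choice $m=j^2\lceil4^{j+1}A^{4j}/\delta\rceil^2$ proves the claim.
\end{proof}

Apply Lemma~\ref{double} to the base train for $j=1,2,4,\dots,n/2$. These values of $j$ sum to less than $n$, and $\prod_j(1+\delta2^{-j})\le e^\delta$. Thus $T_n\le6e^\delta B_0^nt_0$ and $\kappa\ge e^{-\delta}$, which is part (i) of Theorem~\ref{thm1}. Lemma~\ref{synth} with $Y=0$, $R=R_y$ and $\rho=A^nt_0$ gives part (ii). Refocusing to order $n$ follows from Eq.~\eqref{ideal}.

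It remains to prove Eq.~\eqref{upper}. We use standard locality estimates~\cite{mori,hastings}, with $c_1,c_2,\dots$ denoting absolute constants. For a sum of Pauli strings $G=\sum_Pg_PP$ and an operator $O$, define
\begin{gather}
\|G\|_\loc=\max_i\sum_{P\ni i}|g_P|,\qquad \cD(O)=\sum_iC_i(O),\nonumber\\
C_i(O)=\max_{|\be|=1}\|[\sigma_i^{\be},O]\|.
\end{gather}
The Leibniz rule gives $\|[G,O]\|\le\|G\|_\loc\cD(O)$.

Consider one drive period or the echo pulse, of duration $T$. Let $W$ be its toggling-frame propagator and $W_0$ its target. The operator $Q=WW_0^\dagger$ is generated over a time at most $2T$ by a Hamiltonian $\lambda H(t)$ with one- and two-spin terms and $\|H\|_\loc\le c_1J$. Expanding $Q(t)^\dagger H(t)Q(t)$ gives
\begin{equation}
iQ^\dagger\partial_\lambda Q=\int Q(t)^\dagger H(t)Q(t)\,dt=\sum_{k\ge1}\lambda^{k-1}G_k.
\end{equation}
Here $G_k$ is a time-ordered integral of nested commutators of $k$ factors $H$. If the strings in $G$ involve at most $k$ spins, counting overlaps gives $\|[H,G]\|_\loc\le2(k+2)\|H\|_\loc\|G\|_\loc$. The integrand therefore has local norm at most $k!(4c_1J)^k$. The integration volume is at most $(2T)^k/k!$, so $\|G_k\|_\loc\le(c_2JT)^k$.

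Because $Q=1+O(\lambda^{n+1})$, the terms with $k\le n$ vanish. Integrating $\partial_\lambda(QOQ^\dagger)$ from $0$ to $1$ yields, for $c_2JT\le1/2$,
\begin{equation}
\|W^\dagger OW-W_0^\dagger OW_0\|\le2(c_2JT)^{n+1}\cD(O).
\label{block}
\end{equation}

Next let $O(t)=e^{iKt}Oe^{-iKt}$. The commutator $Z=[\sigma_i^{\be},O(t)]$ obeys $\dot Z=i[K,Z]+i[[\sigma_i^{\be},K],O(t)]$, and the first term preserves its norm. Writing $C_i(t)=C_i(O(t))$, we obtain
\begin{equation}
C_i(t)\le C_i(0)+c_3\sum_j|d_{ij}|\int_0^t[C_i(t')+C_j(t')]\,dt'.
\end{equation}
Sum over $i$ and apply Gr\"onwall's inequality. For a single-spin Pauli operator this gives $\cD(O(t))\le2\min\{N,e^{2c_3J|t|}\}$, where the first alternative is trivial and negative $t$ is treated alike.

Finally, telescope the difference between the actual and ideal experiments over their $2m+1$ blocks. Each term has the form of Eq.~\eqref{block}, with $O$ a single-spin operator evolved ideally for a net time at most $\tau$. Summing, and using $mT_n=\tau$, proves Eq.~\eqref{upper} once $c_2$ is absorbed into $B$. For a rectangular echo pulse, use Eq.~\eqref{block} with $n=0$ for that block. This completes the proof of Theorem~\ref{thm1}.

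\emph{Limit on refocusing---}Time runs only forward during a pulse sequence. This positivity is what forbids forward-only splitting formulas beyond second order~\cite{sheng}, and here it forces a different constraint. An accurate echo requires every spin trajectory to lie, in mean square, at the magic angle to $\bu(t)$. We show that this makes the number of independent trajectories grow exponentially with the order, whereas a short sequence can support only a few.

Set $T=1$ and $h_i=0$. Fix an orthonormal frame $\be_1,\be_2,\be_3$, and define \emph{chain functions} of depth $r$ by
\begin{gather}
f_{a_0\dots a_r}=\cV_{a_r}\cdots\cV_{a_1}\be_{a_0},\nonumber\\
(\cV_af)(t)=\int_0^t(vf)\times\be_a\,dt'.
\end{gather}
To interpret them, take a chain of spins $0,\dots,r$ with couplings $d_1,\dots,d_r$, and prepare spin $l$ along $\be_{a_l}$. The last spin obeys $\dot{\boldsymbol\sigma}_r=\frac12d_r(v\boldsymbol\sigma_{r-1})\times\boldsymbol\sigma_r$. To first order in $d_r$, the expectation of the right side factorizes, with spin $r$ at rest. By induction, the coefficient of $d_1\cdots d_r$ in $\langle\boldsymbol\sigma_r(t)\rangle$ is $2^{-r}f_{a_0\dots a_r}(t)$. Refocusing to order $n$ therefore makes all chain functions of depth $1,\dots,n$ vanish at $t=1$.

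From now on, the norm of a function is its $L^2[0,1]$ norm.

\begin{lemma}\label{magic}
Let $v(t)$ be any piecewise continuous symmetric matrix of operator norm at most $3$. Suppose its chain functions of depth $1,\dots,2k+1$ satisfy $|f_w(1)|\le\eta$. Then every combination $f=\sum_wc_wf_w$ of depth $k$ obeys
\begin{equation}
\Big|\int_0^1f\cdot vf\,dt\Big|\le15(k+1)3^{k+1}\eta\sum_wc_w^2.
\end{equation}
\end{lemma}

\begin{proof}
Put $\mathcal B(f,g)=\int_0^1f\cdot vg\,dt$ and $G(t)=\int_0^tvg\,dt'$, so that $\cV_bg=G\times\be_b$. Integration by parts gives
\begin{equation}
\mathcal B(\cV_bf,g)=(\cV_bf)(1)\cdot G(1)+\mathcal B(f,\cV_bg).
\end{equation}
Chain functions are bounded by $3^r/r!<5$, so each boundary term is at most $15\eta$. For $f,g$ of depth $k$, repeating this step $k$ times leaves $\mathcal B(\be_a,g')$, with $g'$ of depth $2k$. For $b\ne a$, this is bounded by $|(\cV_bg')(1)|\le\eta$. Hence $|\mathcal B(f_w,f_{w'})|\le15(k+1)\eta$. There are $3^{k+1}$ words, and Cauchy--Schwarz finishes the proof.
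\end{proof}

For $v=3\bu\bu^T-1$, the integral in Lemma~\ref{magic} equals $3\|\bu\cdot f\|^2-\|f\|^2$. Its vanishing is the magic-angle condition. We also need one identity. If $f_3=g_3=0$ and $h=\cV_1f+\cV_2g$, then in a right-handed frame
\begin{equation}
\dot h_2=3u_3\,(\bu\cdot f),\qquad\dot h_1=-3u_3\,(\bu\cdot g).
\label{branch}
\end{equation}
The same holds after a cyclic relabeling of the axes.

\begin{proof}[Proof of Theorem~\ref{thm2}(a)]
Choose the frame so that all $u_a(t)\neq0$ for almost every $t$. Almost every frame has this property, by Fubini's theorem. Let $\mathcal F$ be a $d$-dimensional space of combinations of depth $2j$, with $4j+1\le n$. Suppose one component, say the third, vanishes on $\mathcal F$. We start from $j=0$ and the span of $\be_1$.

By Lemma~\ref{magic} with $\eta=0$, $\bu\cdot f=0$ implies $f=0$ on $\mathcal F$. Equation~\eqref{branch} then shows that $(f,g)\mapsto\cV_1f+\cV_2g$ is injective on $\mathcal F\oplus\mathcal F$. Its image $\mathcal G$ has dimension $2d$.

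The kernel of $\cV_a$ on $\mathcal G$ consists of those $h$ for which $vh$ is parallel to $\be_a$. Since $v$ is invertible, the three kernels are linearly independent. One of them therefore has dimension at most $2d/3$. For that $a$, the space $\cV_a\mathcal G$ has depth $2j+2$, dimension at least $4d/3$, and vanishing component $a$.

After $s=\lceil n/4\rceil$ steps we have at least $(4/3)^s$ independent functions of depth $k=2s$. On a segment with nutation frequency $\omega$, each component of such a function lies in the span of $t^pe^{iq\omega t}$ with $0\le p\le k$ and $|q|\le2k$. Hence $(4/3)^s\le3L(k+1)(4k+1)\le3L(n+5)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(b)]
We make each step of the previous proof quantitative. Now let $L=1/t_0$, which we take large, and put
\begin{equation}
s=\lceil8\ln L\rceil,\qquad D=\lceil200\ln^2L\rceil.
\end{equation}
Consider all chains with $r\le4s+1$ bonds and $|d_l|\le1/(2r)$. Their local strength is at most $1\le J$. Assume that $\varepsilon\le2^{-D}$ on all of them. A contradiction will prove the claim, since $2^{-D}\ge e^{-140\ln^2L}$.

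We use two classical inequalities~\cite{borwein}. A polynomial $p$ of degree $q$ on an interval of length $a$ satisfies $\sup|p'|\le(2q^2/a)\sup|p|$ (Markov) and $\sup|p|^2\le(q+1)^2a^{-1}\int p^2$ (Nikolskii).

\emph{Step 1: end values.} Set $d_l=\pm\lambda$. Average a component of $\langle\boldsymbol\sigma_r(1)-\boldsymbol\sigma_r(0)\rangle$ over the signs, weighted by their product, and call the result $\psi(\lambda)$. Its $\lambda^r$ coefficient is the corresponding component of $2^{-r}f_{a_0\dots a_r}(1)$.

For $|\lambda|\le1/(2r)$ we have $|\psi|\le2^{-D}$. The Hamiltonian has norm at most $1/2$, so the $k$th Taylor term of $\psi$ is at most $1/k!$. Its Taylor polynomial of degree $D$ is therefore bounded by $2^{1-D}$ on this interval. Applying Markov's inequality $r$ times gives, in every frame,
\begin{equation}
|f_{a_0\dots a_r}(1)|\le2\sqrt3\,(4eD^2)^r\,2^{-D}.
\label{end}
\end{equation}

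\emph{Step 2: polynomial approximation.} Cut the sequence into at most $L$ constant-field pieces, with lengths between $1/L$ and $2/L$. On each piece, $\bu$ rotates through at most $2\pi$. Replace it by its degree-$D$ Taylor polynomial $\tilde\bu$ about the midpoint. The error is at most $\pi^{D+1}/(D+1)!\le2^{-D}$.

Henceforth build the chain functions from $\tilde v=3\tilde\bu\tilde\bu^T-1$. This changes them by $O(2^{-D})$, uniformly in the depth. All singular values of $\tilde v$ lie in $[1,3]$, and Eq.~\eqref{branch} holds with $\tilde\bu$. Write $|c|^2=\sum_wc_w^2$. By Eq.~\eqref{end} and Lemma~\ref{magic}, a combination of depth at most $2s$ obeys
\begin{equation}
3\|\tilde\bu\cdot f\|^2\ge\|f\|^2-e^{-137\ln^2L}|c|^2.
\end{equation}
Since $L^{-14s}\ge e^{-113\ln^2L}$, it follows that
\begin{equation}
\|f\|\ge L^{-7s}|c|\quad\Longrightarrow\quad\|\tilde\bu\cdot f\|\ge\|f\|/2.
\label{robust}
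\end{equation}

These functions $f$ and $\tilde\bu\cdot f$ are piecewise polynomials of degree at most $q=(2s+1)(2D+1)$. Any such piecewise polynomial $p$ satisfies
\begin{equation}
\sup|p|\le\Lambda\|p\|,\qquad\|\dot p\|\le\Lambda\|p\|,
\label{markov}
\end{equation}
where $\Lambda=2(q+1)^3L^{3/2}$ and derivatives are taken on each piece.

\emph{Step 3: choice of frame.} Put $\gamma=1/(8\Lambda^2)$. In a uniformly random frame, each $u_a(t)$ is uniform on $[-1,1]$. So there is a frame in which the set of times with $\min_a|u_a|\le2\gamma$ has measure at most $6\gamma$. By Eq.~\eqref{markov}, this set carries at most $3/4$ of $\|p\|^2$. Outside it, $|\tilde u_a|\ge\gamma$. Thus, for each $a$,
\begin{equation}
\|\tilde u_a\,p\|\ge\gamma\|p\|/2.
\label{frame}
\end{equation}

\emph{Step 4: growth.} We claim that for each $j\le s$ there is a space of coefficient vectors of depth $2j$, of dimension $d\ge(6/5)^j$, with two properties. One fixed component of the associated functions vanishes, and $\|f\|\ge L^{-7j}|c|$. For $j=0$, take the span of $\be_1$.

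Given the space for $j<s$, relabel so that the third component vanishes, and form $h=\cV_1f+\cV_2g$. The coefficient vector $c'$ of $h$ is the direct sum of those of $f$ and $g$. Equations~\eqref{branch} and \eqref{robust}--\eqref{frame} give
\begin{equation}
\|h\|\ge\frac{\|\dot h\|}{\Lambda}\ge\frac{3\gamma}{4\Lambda}L^{-7j}|c'|
\end{equation}
on a space of dimension $2d$.

Give this space the inner product defined by $\|\tilde vh\|^2$. The three quadratic forms $\|(\tilde vh)_a\|^2$ sum to the identity, so one of them has trace at most $2d/3$. At most $4d/5$ of its eigenvalues exceed $5/6$. On the span of the other eigenvectors, of dimension at least $6d/5$, we have $\|(\tilde vh)\times\be_a\|^2\ge\|\tilde vh\|^2/6\ge\|h\|^2/6$. There, $\cV_ah$ has vanishing component $a$, and
\begin{equation}
\|\cV_ah\|\ge\frac{\|h\|}{\sqrt6\,\Lambda}\ge\frac{L^{-7j}|c'|}{27\Lambda^4}\ge L^{-7(j+1)}|c'|.
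\end{equation}
The last inequality holds because $q=O(\ln^3L)$. This proves the claim.

At $j=s$ we obtain at least $(6/5)^s\ge L^{1.45}$ independent functions. They lie in a space of piecewise polynomials of dimension at most $3L(q+1)=O(L\ln^3L)$, which is impossible for large $L$.
\end{proof}

\emph{Outlook---}The simplest consequence can be tested with the protocol of Ref.~\cite{source}. Setting the flip angle to $\pi$ and the duty cycle to $2/3$ should turn the partial echo into an inversion of the full average Hamiltonian, while leaving a third of the time in windows. The time-symmetric phase pattern $x,x,\bar x,\bar x$ also removes the second Magnus term and the leading flip-angle error.

The higher-order results are asymptotic, and we have not optimized their large constants. Theorem~\ref{thm1} includes pulse widths and static offsets, but not amplitude errors, fluctuating fields or relaxation. For a three-dimensional solid, $J$ grows logarithmically with the sample size. Theorem~\ref{thm2} is a worst-case statement over coupling matrices, so a sequence tailored to a known geometry could do better. It also concerns the return of individual spins. A collective component can be protected far more accurately, as the prethermal plateau shows.

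Within this setting, Eq.~\eqref{sharp} settles the scaling. Errors of the form $e^{-b\ell^2}$ are familiar as upper bounds for concatenated control~\cite{klv}, and for a qubit in a bath, Uhrig-type timing improves on concatenation. For global control of dipolar networks no such improvement exists. In particular, the polynomial-length formulas of Ref.~\cite{murota} have no counterpart for this reversal problem, in which every step runs forward in time. Determining the best constant in Eq.~\eqref{sharp}, and how much local addressing is needed to evade it, remain open.

\end{document}
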